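# A short proof of the grapheme diffusion theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Greven, den Hollander, Klimovsky and Winter showed that graphs evolving by resampling or branching, with immigration and emigration, converge together with their genealogies to diffusions given by well-posed martingale problems. Their proof transfers results from the theory of genealogy-valued processes. We give a short proof that uses no result of that theory and treats the Fleming–Viot and Dawson–Watanabe cases together. We solve the martingale problem on a locally compact space of sample laws, where only the total mass has to be controlled. An inequality for the length of a sampled tree then shows that the solution is an ultrametric measure space at all positive times.

## 1. Introduction

A grapheme is a metric measure space with a $\{0,1\}$-valued connection function. The main theorem of [8] ("Grapheme diffusions") concerns the Fleming–Viot (FV) and Dawson–Watanabe (DW) grapheme processes with immigration and emigration. It states that they solve well-posed martingale problems, are strong Markov Feller diffusions, and have coalescent duals. At positive times they have completely connected components and a continuous connection function. The graph process obtained by forgetting the metric is also a Feller diffusion with a well-posed martingale problem. This answered questions left open in [1].

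**Known proofs.** The proof in [8] imports the corresponding theorems on genealogy-valued processes from [3, 4, 11, 12]. Their state spaces are not locally compact. Existence there rests on the Gromov-weak compactness criterion of [10] and on a compact containment estimate for the particle systems. Gufler [13, 14] gave another construction of the FV genealogy, obtaining its paths from an analysis of the lookdown model. The companion paper [9] treats the FV graph process with a diffuse source directly, but without the genealogy.

**What is new.** The theorem is that of [8], and our contribution is the proof. Its main step is this observation. Let $Y_n$ be the mean length per leaf of the tree spanned by $n$ sampled vertices, and let $W_n$ be the mean length of an external branch. While the total mass stays in a compact subset of $(0,\infty)$,

$$
\text{drift of }Y_n\le C-\delta nW_n,\qquad \frac{d\langle Y_n\rangle}{dt}\le CW_n .
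$$

Since $Y_n$ is bounded, this forces $\lim_n W_n=0$ at all positive times simultaneously. It replaces the compactness criterion, the compact containment estimate and the lookdown construction. Only finite coalescents are used. The proof also allows initial genealogies with dust.

**Borrowed ideas.** The generator and the dual come from [3, 8, 11], and the FV case of Lemma 1 is essentially in [9, 11]. Constructing a process on a closure and then showing that it avoids the added points is the strategy of Ethier and Kurtz [7] for allele frequencies; see also [6]. Sample laws serve as states in [13]. Lemma 6 is a form of the representation theorems of Vershik [15] and Gufler [13]. Absence of atoms in the FV case was proved in [5], which uses the functions $e^{-\lambda r}$ as we do.

Everything we need from these papers is proved below. We otherwise use only textbook probability and, to identify the equilibria, the urn scheme of [2].

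## 2. Setting and statement

Fix a reproduction rate $a>0$, a migration rate $c\ge0$, and a finite source measure $\theta$ of mass $\bar\theta>0$. Put $\epsilon=1$ in the FV case, where $\bar\theta=1$, and $\epsilon=0$ in the DW case.

An immigrant is joined to the vertices that carry its label, so only the atoms of $\theta$ matter as labels. Rename them $1,\frac12,\frac13,\dots$ and move the diffuse part of $\theta$ to $0$, which means "no label". Let $K$ be the compact set consisting of $0$ and these names. If $\theta$ is diffuse, or if $c=0$, take $K=\{0\}$.

### Configurations

A *configuration* on a set of vertices consists of:

- a clock $\tau\in[0,\infty]$ and a pseudo-ultrametric $r$ with values in $[0,\tau]$;
- the adjacency matrix $h$ of a disjoint union of cliques;
- labels $v_i\in K$, constant on cliques, with no nonzero label shared by two cliques.

The configurations on $\{1,\dots,n\}$ form a compact metrizable space $E_n$, $n\ge0$. A function on $E_n$ has *order* $n$, and $1_n$ is the constant $1$ of order $n$. A *monomial* is a monomial in the coordinates $e^{-\tau},e^{-r_{ij}},h_{ij},v_i$. The monomials are countable and span a dense subspace of $C(E_n)$.

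We use three continuous operations.

- *Ageing* $\sigma_t:E_n\to E_n$ adds $2t$ to $\tau$ and to all $r_{ij}$ with $i\ne j$.
- For $i<j$, the map $\mathrm{tw}_{ij}:E_{n-1}\to E_n$ inserts at position $j$ a *twin* of $i$. This is a copy of $i$, adjacent to $i$ and at distance $0$ from it.
- The map $\mathrm{im}_{j,w}:E_{n-1}\to E_n$ inserts at position $j$ an *immigrant* with label $w$, at distance $\tau$ from all other vertices. It is adjacent to the vertices labelled $w$ if $w\neq0$, and isolated if $w=0$.

### States and graphemes

Let $\mathbb X$ be the space of sequences $x=(x_n)_{n\ge0}$ of finite measures on the spaces $E_n$, with the product of the weak topologies. Write $x(\varphi)=\int\varphi\,dx_n$ for $\varphi$ of order $n$, and extend linearly to sums of different orders. The *mass* of $x$ is $m=x(1_1)$.

If $\varphi,\psi$ have orders $n,k$, let $\varphi\otimes\psi$ be $\varphi$ of the first $n$ vertices times $\psi$ of the next $k$, with the same clock. The state space $\mathbb S\subset\mathbb X$ consists of the $x$ whose components are permutation invariant and satisfy

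$$
x(1_0)=1,\qquad x(\varphi\otimes\psi)=x(\varphi)\,x(\psi).
$$

In the FV case we also require $m=1$. The set $\mathbb S$ is closed, and $x(1_n)=m^n$ on it. Hence **the sets $\mathbb S\cap\{m\le R\}$ are compact.**

If $m>0$, the measures $x_n/m^n$ are consistent. They define the law $\hat x$ of an infinite exchangeable configuration. Its clock is deterministic, and its restrictions to disjoint vertex sets are independent.

A *grapheme* consists of a clock, a complete separable ultrametric space $(U,r)$ (infinite distances are allowed), a finite measure $\mu$ of full support, and Borel functions $h$ on $U^2$ and $v$ on $U$. We require that $\mu^{\otimes n}$-almost every $n$-tuple spans a configuration. The images of the measures $\mu^{\otimes n}$ then form a state in $\mathbb S$.

The state determines the grapheme, by Gromov's reconstruction argument. Given two graphemes with the same state, couple their i.i.d. samples $(u_i)$ and $(u_i')$ so that they span the same configuration. Both samples are dense, so $u_i\mapsto u'_i$ extends to an isometry. This isometry matches the empirical laws of $(u_{2i},u_{2i+1},h_{2i,2i+1},v_{2i})$, and hence their limits. So it preserves $\mu$ and, almost everywhere, $h$ and $v$. Graphemes up to isomorphism thus form a subspace of $\mathbb S$, with the topology used in [8].

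Call a grapheme *regular* if $\mu$ has no atoms, $h$ and $v$ are continuous, and $h=1$ on the diagonal. Its components are then open cliques, so they are countably many and each has positive mass. The empty grapheme, with $m=0$, counts as regular.

### Finite graphs

Fix a scale $N$. Between jumps a configuration ages. The jumps are as follows.

- **FV.** There are $N$ vertices. For each ordered pair $k\ne l$, vertex $l$ is replaced by a twin of $k$ at rate $a/2$. Each vertex is replaced by an immigrant at rate $c\,\theta(dw)$.
- **DW.** Each vertex acquires a twin at rate $aN/2$ and is deleted at rate $aN/2+c$. Immigrants arrive at rate $cN\theta(dw)$.

A finite configuration $g$ defines a point $g^N\in\mathbb X$ by

$$
g^N(\varphi)=N^{-n}\sum_{i_1,\dots,i_n\text{ distinct}}\varphi(g|_{i_1,\dots,i_n}).
$$

Let $X^N$ be the resulting $\mathbb X$-valued process.

### The martingale problem

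A *test function* is a bounded Borel function $\varphi$ on some $E_n$ with $\frac d{dt}\varphi\circ\sigma_t=(D\varphi)\circ\sigma_t$ for a bounded $D\varphi$. This includes the monomials, and all functions that are $C^1_b$ in the distances. For $\varphi$ of order $n$, put

$$
B\varphi=a\sum_{i<j}\varphi\circ\mathrm{tw}_{ij}+c\sum_j\int\varphi\circ\mathrm{im}_{j,w}\,\theta(dw),\qquad A\varphi=D\varphi-\lambda_n\varphi+B\varphi,
$$

$$
\lambda_n=\epsilon a\binom n2+cn,\qquad \beta_n=a\binom n2+cn\bar\theta .
$$

The operator $B$ lowers the order by one and preserves continuity, and $B1_n=\beta_n1_{n-1}$.

The generator $L$ maps the polynomial $x\mapsto x(\varphi)$ to $x\mapsto x(A\varphi)$. A *solution* is a càdlàg $\mathbb S$-valued process $X$ such that

$$
X_t(\varphi)-X_0(\varphi)-\int_0^tX_s(A\varphi)\,ds \tag{1}
$$

is a local martingale for every monomial $\varphi$.

### The dual

Start with $n$ active lineages. Each pair $i<j$ of them merges at rate $a$. Each active lineage $j$ moves to a cemetery, with label $w$, at rate $c\,\theta(dw)$. Let $n_t$ be the number of active lineages at time $t$.

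Suppose the jumps up to time $t$ occur at $t_1<\dots<t_k$, and let $J_1,\dots,J_k$ be the corresponding maps $\mathrm{tw}_{ij}$ or $\mathrm{im}_{j,w}$. The map

$$
C_t=\sigma_{t_1}\circ J_1\circ\sigma_{t_2-t_1}\circ\dots\circ J_k\circ\sigma_{t-t_k}:E_{n_t}\to E_n
$$

pastes the coalescent tree onto a configuration of ancestors. Put

$$
u^x_t(\varphi)=\mathbb E\Big[x(\varphi\circ C_t)\exp\int_0^t(\beta_{n_s}-\lambda_{n_s})\,ds\Big]. \tag{2}
$$

In the FV case the exponential equals $1$.

**Theorem.** *The following hold in both cases, for every initial law on $\mathbb S$.*

**(a) Well-posedness.** *There is a solution $X$, and it is unique in law. It has continuous paths and is strong Markov. It is Feller: the law of $X_t$ depends continuously on the initial state. If the initial mass is bounded, (1) is a martingale for every test function. The operator $L$ is second order: it is not a derivation, and $L\Phi^3-3\Phi L\Phi^2+3\Phi^2L\Phi=0$ for all polynomials $\Phi$.*

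**(b) States.** *Almost surely, $X_t$ is a regular grapheme for all $t>0$.*

**(c) Projections.** *Forgetting $(\tau,r)$ gives a graph process $X^\uparrow$, and forgetting $(h,v)$ gives a genealogy process $\mathcal U$. Both satisfy (a) for the restricted operators. The state space of $X^\uparrow$ is the closure of the graphemes with completely connected components.*

*Suppose $K=\{0\}$ and $h=1\{r<\gamma\}$ almost everywhere under $X_0$, for some finite $\gamma\in[0,\tau_0]$. Then almost surely, for all $t$, we have $h=1\{r<\gamma+2t\}$ almost everywhere under $X_t$.*

**(d) Duality.** *$\mathbb E_xX_t(\varphi)=u_t^x(\varphi)$ for all bounded Borel $\varphi$. These numbers determine the law of $X_t$.*

**(e) Approximation.** *If $X_0^N\Rightarrow X_0$, then $X^N\Rightarrow X$ in the Skorokhod topology.*

**(f) Equilibrium.** *As $t\to\infty$, $X_t$ converges in law to the unique invariant law. For $c>0$, the equilibrium clique masses are the atom sizes of $Z\Delta$, where $\Delta$ is a Dirichlet process whose parameter is $2c/a$ times the original source measure. Here $Z=1$ for FV. For DW, $Z$ is an independent gamma variable with shape $2c\bar\theta/a$ and rate $2c/a$. For $c=0$, the equilibrium graph is complete (FV) or has mass zero (DW).*

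### Relation to the statement in [8]

Parts (a)–(d) give the main theorem of [8] and its duality theorem. Parts (e) and (f) give the approximation and the equilibria. We do not treat the extensions in [8] to general marks, selection, mutation or edge flipping.

By (b), the theorem holds on every subspace of $\mathbb S$ that contains the regular graphemes, in particular on the space $\mathbb G_{\rm ultr}$ of [8]. For the Feller property, recall that weak convergence of laws carried by a subspace is the same as weak convergence in that subspace.

Four conventions deserve comment.

1. In the genealogy and the dual of [8], an immigrant at time $t$ is at distance $2t$ from everyone. The clock makes this rule time-homogeneous, and $\tau_0=0$ recovers it. The choice $\tau_0=\infty$ removes the clock. If $c=0$, the clock has no effect.
2. For $\gamma=0$, part (c) identifies $X$ with the functional of $\mathcal U$ that defines the single-root process in [8]. The inequality $r_t\le2t$ printed there must be read as strict. Other initial states are handled in [8] by pasting. For finite graphs pasting is the dynamics of $X^N$, and in the limit it is formula (2).
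3. If the source has atoms, the graph process retains their labels, since the immigration rule refers to them.
4. The last sign in the second-order identity is misprinted in [8], as $L=d^2/dx^2$ shows.

## 3. Existence

### Finite graphs approximate every state

Let $\varphi,\psi$ have orders $n,k$. Counting pairs of tuples that overlap gives

$$
|g^N(\varphi)g^N(\psi)-g^N(\varphi\otimes\psi)|\le nk\,\|\varphi\|\,\|\psi\|\,m^{n+k-1}/N. \tag{3}
$$

So every limit of points $g^N$, as $N\to\infty$, lies in $\mathbb S$.

Conversely, let $x\in\mathbb S$, and let $g$ be a sample of $\lfloor mN\rfloor$ vertices from $\hat x$ (no vertices if $m=0$). Then $\mathbb Eg^N(\varphi)\to x(\varphi)$. By (3), $\mathbb E[g^N(\varphi)^2]\to x(\varphi\otimes\varphi)=x(\varphi)^2$. Hence $g^N\to x$ in probability, and $x$ is a limit of finite graphs.

**Lemma 1.** *For a monomial $\varphi$ of order $n$, the generator of $X^N$ maps $x(\varphi)$ to $x(A\varphi)-\epsilon\frac{n-1}N\,x(B\varphi)$.*

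*Proof.* Ageing contributes $x(D\varphi)$.

*DW.* Give a vertex $k$ a twin. The new tuples that contain the twin but not $k$ are copies of the tuples that would be lost by deleting $k$. So these two contributions of rate $aN/2$ cancel. The tuples that contain both, at positions $i<j$ in either order, contribute $2\cdot\frac{aN}2\cdot\frac1N\,x(\varphi\circ\mathrm{tw}_{ij})$. Emigration contributes $-cn\,x(\varphi)$, and immigration gives the second sum in $B\varphi$.

*FV.* Replace $l$ by a twin of $k$, and consider a tuple that contains $l$. If it does not contain $k$, exchanging the roles of $k$ and $l$ reverses the increment of $\varphi$. These terms cancel. What remains is resampling inside the tuple and immigration into it. These events have total rate $\lambda_n$, which gives $-\lambda_nx(\varphi)$. After such an event the value of $\varphi$ does not depend on the replaced vertex, for which there are $N-n+1$ choices. This gives $\frac{N-n+1}N\,x(B\varphi)$. ∎

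### The mass

Let $X$ be any solution, or any $X^N$, with initial mass at most $R$. Both on $\mathbb S$ and on finite graphs,

$$
x(1_{n-1})\le n^n+x(1_n),\qquad x(1_n)\ge(m-n)_+^n .
$$

By the first inequality, $e^{-\beta_nt}(n^n+X_t(1_n))$ is a nonnegative local supermartingale. The maximal inequality gives $\mathbb P(\sup_{t\le T}m_t>y)=O(y^{-n})$ for every $n$. Therefore

$$
\mathbb E\sup_{t\le T}m_t^n\le C(n,R,T)\quad\text{for all }n,\text{ uniformly in }N. \tag{4}
$$

Since $|x(\varphi)|\le\|\varphi\|m^n$, the local martingales (1) are true martingales. From now on we assume that the initial mass is bounded. The general case follows by conditioning on $\{m_0\le R\}$.

### Passing to the limit

Let $X^N_0\to x\in\mathbb S$ be deterministic, and let $\varphi$ be a monomial of order $n$. The jumps of $X^N(\varphi)$ have size $O((1+m)^{n-1}/N)$ and occur at total rate $O(N^2(1+m))$. So its drift and the density of its predictable quadratic variation are $O((1+m)^{2n})$, uniformly in $N$. By (4),

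$$
\mathbb E\,|X^N_{S+\delta}(\varphi)-X^N_S(\varphi)|^2\le C\delta
$$

for all stopping times $S\le T$ and all $\delta\le1$. By Aldous' criterion, the real processes $X^N(\varphi)$ are tight. Their limit points are continuous, because the jumps tend to $0$.

The monomials embed $\mathbb X$ as a closed subset of $\mathbb R^{\mathbb N}$. Hence $(X^N)$ is tight, with continuous limit points. By (3), a limit point lives in $\mathbb S$. By Lemma 1 and the uniform integrability given by (4), it is a solution. So there is a continuous solution from every $x$. Its clock is $\tau_0+2t$.

### All test functions

Let $G\psi=\int_0^\infty e^{-t}\,\psi\circ\sigma_t\,dt$. Consider the bounded Borel $\psi$ for which (1) is a martingale when $(\varphi,D\varphi)$ is replaced by $(G\psi,G\psi-\psi)$. They form a vector space that is closed under bounded pointwise limits. This space contains every monomial $\psi$, because $G\psi$ is then a multiple of $\psi$. So it contains all bounded Borel $\psi$. For a test function $\varphi$, take $\psi=\varphi-D\varphi$, so that $G\psi=\varphi$.

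### Second order

Let $\varphi,\psi$ have orders $n,k$. The terms of $A(\varphi\otimes\psi)$ that act inside one factor obey the product rule. Hence

$$
\begin{aligned}
\Gamma(\varphi,\psi)&:=x(A(\varphi\otimes\psi))-x(\varphi)x(A\psi)-x(\psi)x(A\varphi)\\
&=a\sum_{i\le n<j\le n+k}\big[x((\varphi\otimes\psi)\circ\mathrm{tw}_{ij})-\epsilon\,x(\varphi)x(\psi)\big].
\end{aligned} \tag{5}
$$

Splitting the sum over $i$ gives

$$
\Gamma(\varphi\otimes\varphi',\psi)=x(\varphi)\Gamma(\varphi',\psi)+x(\varphi')\Gamma(\varphi,\psi).
$$

By bilinearity, $\Gamma(\Phi^2,\Phi)=2\Phi\,\Gamma(\Phi,\Phi)$ for all polynomials $\Phi$. Written out, this is the identity in (a).

The operator $L$ is not a derivation. For DW, $\Gamma(1_1,1_1)=am$. For FV with clique masses $p_i$,

$$
\Gamma(h_{12},h_{12})=4a\Big(\sum p_i^3-\big(\sum p_i^2\big)^2\Big),
$$

which is nonzero for $p=(\frac13,\frac23)$.

Finally, (1) applied to $\varphi\otimes\psi$ shows that $\Gamma(\varphi,\psi)$ is the density of the covariation of $X(\varphi)$ and $X(\psi)$, for continuous test functions $\varphi,\psi$.

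## 4. Duality and uniqueness

The *moments* of a law $\Pi$ on $\mathbb S$ are the numbers $\int x(\varphi)\,\Pi(dx)$ for continuous $\varphi$.

**Lemma 2.** *A law whose moments $u$ satisfy $u(1_n)\le(Cn)^n$ for $n\geq1$ is determined by them. If the moments of laws $\Pi_k$ converge to numbers $u(\varphi)$ satisfying this bound, then $\Pi_k$ converges weakly to a law with moments $u$.*

*Proof.* The bound makes $e^{\eta m}$ integrable for some $\eta>0$. So $z\mapsto\int x(\varphi)e^{-zm}\,\Pi(dx)$ is analytic for $\operatorname{Re}z>-\eta$. Its derivatives at $0$ are $(-1)^ju(\varphi\otimes1_j)$, so $u$ determines it. The functions $x(\varphi)e^{-jm}$, $j\ge1$, span a subalgebra of $C_0(\mathbb S)$, which is dense by the Stone–Weierstrass theorem. Hence $u$ determines $\Pi$.

The laws $\Pi_k$ are tight, because their mean masses are bounded. By uniform integrability, every limit point has moments $u$. ∎

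Put $T_t\varphi=e^{-\lambda_nt}\varphi\circ\sigma_t$ for $\varphi$ of order $n$. The first jump of the dual occurs at rate $\beta_n$. Conditioning on it shows that $w_t=u^x_t$ solves

$$
w_t(\varphi)=w_0(T_t\varphi)+\int_0^tw_{t-s}(BT_s\varphi)\,ds. \tag{6}
$$

Since $B$ lowers the order, (6) determines $w$ from $w_0$ by induction on $n$. Choose $C$ with $\beta_n\le Cn^2$. The same induction gives

$$
u^x_t(1_n)\le m^n+Cn^2\int_0^t(m+Cns)^{n-1}\,ds=(m+Cnt)^n .
$$

So Lemma 2 applies to $u_t^x$.

Now let $X$ be any solution, $S$ a bounded stopping time, and $F\in\mathcal F_S$. Put $w_t(\varphi)=\mathbb E[1_F\,X_{S+t}(\varphi)]$. A monomial satisfies $T_t\varphi=e^{-\kappa t}\varphi$ and $A\varphi=-\kappa\varphi+B\varphi$ for a constant $\kappa$. Optional stopping in (1) gives

$$
w_t(\varphi)=w_0(\varphi)+\int_0^t\big(-\kappa\,w_s(\varphi)+w_s(B\varphi)\big)\,ds .
$$

Variation of constants turns this into (6). Both sides of (6) are finite measures in $\varphi$, so (6) holds for all bounded Borel $\varphi$. By uniqueness in (6), and since $F$ is arbitrary,

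$$
\mathbb E[X_{S+t}(\varphi)\mid\mathcal F_S]=u_t^{X_S}(\varphi).
$$

With $S=0$ and Lemma 2, this proves (d). Let $P_t(x,\cdot)$ be the law with moments $u_t^x$. Applying the last display to the countably many monomials shows that $X_{S+t}$ has conditional law $P_t(X_S,\cdot)$ given $\mathcal F_S$. This is the strong Markov property. It determines all finite-dimensional distributions, so the solution is unique.

For continuous $\varphi$, (2) shows that $u^x_t(\varphi)$ is continuous in $x$. Lemma 2 then gives the Feller property. In particular the law of the solution is measurable in $x$, and mixing over $x$ gives a solution for every initial law. This proves (a).

Uniqueness identifies all limit points in Section 3, which proves (e) for deterministic initial states. The general case follows from Skorokhod's representation of the initial states.

## 5. The solution is a grapheme

It suffices to consider a deterministic initial state $x$.

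### Edges and distances

**Lemma 3.** *Almost surely, $X_t(h_{12}=0,\ r_{12}<2t)=0$ for all $t$. The last assertion of (c) also holds.*

*Proof.* Let $S\le T$ be a stopping time. For a function $f$ on $[-2T,\infty]\times\{0,1\}$, put $f_t=f(r_{12}-2t,h_{12})$. Then

$$
\mathbb E\big[e^{\lambda_2S}X_S(f_S)\big]=x(f_0)+\mathbb E\int_0^Se^{\lambda_2s}X_s(Bf_s)\,ds .
$$

For $f(r,h)=e^{-kr}h^j$, this follows from (1), integration by parts and optional stopping. Both sides are finite measures in $f$, so the identity holds for all bounded Borel $f$.

Suppose that $f\ge0$ and that the right side vanishes for all $S$. By the section theorem, an optional process that vanishes almost surely at every bounded stopping time vanishes identically. So almost surely $X_t(f_t)=0$ for all $t\le T$.

Take $f=1\{h=0,\ r<\gamma\}$ with $\gamma\le\tau_0$. Twins have $h=1$, and immigrants at time $s$ have $r_{12}-2s=\tau_0$. So the integral vanishes. Also $x(f_0)=0$ if $\gamma=0$, or under the hypothesis of (c).

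Under that hypothesis, take also $f=1\{h=1,\ r\ge\gamma\}$. Twins at time $s>0$ have $r_{12}-2s<0$, and immigrants have $h=0$. The right side again vanishes. ∎

If $c=0$, the choice $f=1\{r=\infty\}$ shows in the same way that finite distances stay finite.

### No dust and no atoms

**Lemma 4.** *Let $Y_n$ be continuous $[0,1]$-valued Itô processes on $[s,S]$, where $S$ is a bounded stopping time. Suppose that $Y_n(t)\to Y(t)$ for every $t$. Suppose also that there are processes $W_n\ge Y$ and constants $C,\delta>0$ with*

$$
\text{drift of }Y_n\le C-\delta nW_n,\qquad \frac{d\langle Y_n\rangle}{dt}\le CW_n .
$$

*Then almost surely $Y=0$ on all of $(s,S]$.*

*Proof.* Since $0\le Y_n\le1$, taking expectations gives $\mathbb E\int_s^SW_n\,dt=O(1/n)$. So almost surely $Y(t)=0$ for almost every $t$.

By Doob's inequality, the martingale part $M_n$ of $Y_n$ satisfies $\mathbb E\sup M_n^2=O(1/n)$. Hence $M_n\to0$ uniformly, almost surely, along $n=j^2$. The drift is at most $C$, so in the limit

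$$
Y(t)\le Y(t')+C(t-t')\qquad\text{for all }s\le t'<t\le S.
$$

Now let $t'$ increase to $t$ through zeros of $Y$. ∎

Put $\rho=1-e^{-r}$, which is again a pseudo-ultrametric. For a vertex $i$ and a nonempty vertex set $I$, write $\rho(i,I)=\inf_{j\in I}\rho_{ij}$.

**Proposition 5.** *Almost surely, for every $t>0$ with $m_t>0$, the state $x=X_t$ satisfies*

$$
\rho(1,\{2,3,\dots\})=0\quad\text{and}\quad r_{12}>0\qquad\hat x\text{-almost surely.} \tag{7}
$$

*Proof.* Fix rationals $0\le s<T$ and $R>1$, and put

$$
S=T\wedge\inf\{t\ge s:m_t\notin(1/R,R)\}.
$$

By continuity of the mass, the countably many intervals $(s,S]$ cover $\{t>0:m_t>0\}$. So it suffices to work on one of them.

*Normalised polynomials.* Let $\varphi$ be a symmetric continuous test function of order $n$, and let $Y=X(\varphi)/m^n$. Let $I,J$ be sets of $n$ vertices with exactly one vertex $o$ in common. We claim that at the state $x$,

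$$
\begin{aligned}
\text{drift of }Y&=\hat x(D\varphi)+\frac{\hat x(B\varphi)-\beta_n\hat x(\varphi)}m,\\
\frac{d\langle Y\rangle}{dt}&=\frac{an^2}m\operatorname{Cov}_{\hat x}\big(\varphi(I),\varphi(J)\big).
\end{aligned} \tag{8}
$$

For FV, this is (1) and (5), since $m=1$ and $\beta_n=\lambda_n$.

For DW, (5) gives $\Gamma(\varphi,1_1)=an\,x(\varphi)$ and $\Gamma(1_1,1_1)=am$. Hence $\langle Y,m\rangle=0$. Itô's product rule for $X(\varphi)=m^nY$ therefore gives

$$
\begin{aligned}
x(A\varphi)&=m^n\,(\text{drift of }Y)+(\beta_nm^{n-1}-\lambda_nm^n)\,Y,\\
\Gamma(\varphi,\varphi)&=m^{2n}\,\frac{d\langle Y\rangle}{dt}+an^2m^{2n-1}Y^2 .
\end{aligned}
$$

These rearrange to (8).

*Tree length.* For a finite vertex set $I$, let

$$
\ell(I)=\int_0^1\#\{\text{classes in }I\text{ of the equivalence relation }\rho\le y\}\,dy .
$$

This is a symmetric function of the vertices. A single vertex has length $1$. A further vertex $i$ creates a new class exactly when $y<\rho(i,I)$, so

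$$
\ell(I\cup\{i\})=\ell(I)+\rho(i,I). \tag{9}
$$

Let $\ell_n=\ell(\{1,\dots,n\})$. Put $W_1=1$ and $W_n=\hat x\big(\rho(1,\{2,\dots,n\})\big)$. The $W_n$ decrease to the mean $W_\infty$ of $\rho(1,\{2,3,\dots\})$. By (9),

$$
Y_n:=\frac{\hat x(\ell_n)}n=\frac{W_1+\dots+W_n}n\longrightarrow W_\infty .
$$

By (9) again, $\ell_n$ is a continuous test function with $D\ell_n\le2n$. A twin adds no length, an immigrant adds at most $1$, and a sampled vertex adds $W_n$ on average. So (8) gives

$$
\text{drift of }Y_n\le2+\frac{c\bar\theta}m-\frac{a(n-1)}{2m}\,W_n .
$$

For the quadratic variation, let $n\ge2$, $I'=I\setminus\{o\}$ and $J'=J\setminus\{o\}$. Then $\ell(I')$ is independent of the configuration on $J$, and $\ell(J')$ is independent of the configuration on $I$. By (8) and (9),

$$
\frac{d\langle Y_n\rangle}{dt}=\frac am\operatorname{Cov}_{\hat x}\big(\rho(o,I'),\rho(o,J')\big)\le\frac am\,W_n .
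$$

Lemma 4 gives $W_\infty=0$ on $(s,S]$.

*Atoms.* Now take $Y_n=W_n=\hat x(e^{-nr_{12}})$, which decreases to $\hat x(r_{12}=0)$. Apply (8) with order two. The drift is at most $\beta_2/m-2nW_n$, and the density of the quadratic variation is at most $4aW_n/m$. Lemma 4 applies again. ∎

### Recovering the space

**Lemma 6.** *Let $x\in\mathbb S$ have positive mass and satisfy (7). Suppose that $x(h_{12}=0,\ r_{12}<\eta)=0$ for some $\eta>0$. Then $x$ is a regular grapheme.*

*Proof.* Take a configuration with law $\hat x$, with vertices indexed by $\mathbb Z$. Put $h_{ii}=1$ and $d=\rho+2(1-h)$. This pseudo-metric takes values in $[0,1]\cup[2,3]$, and it determines $r$ and $h$ continuously. It equals $\rho$ when $r<\eta$. By (7), each vertex is therefore almost surely at $d$-distance $0$ from any fixed infinite set of other vertices.

For $i\ge1$, put

$$
\xi_i=(v_i,d_{i,-1},d_{i,-2},\dots)\in[0,3]^{\mathbb N}.
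$$

Then $\|\xi_i-\xi_j\|_\infty=d_{ij}$. The inequality "$\le$" follows from the triangle inequality and $|v_i-v_j|\le d_{ij}$. For "$\ge$", use negative vertices arbitrarily close to $i$. So the configuration on the positive vertices can be read off from $(\xi_i)$.

By de Finetti's theorem, the $\xi_i$ are conditionally i.i.d. with a random law $\nu$. For $\varphi$ of order $n$, let $Z_\varphi$ be the conditional mean of $\varphi(\{1,\dots,n\})$ given $\nu$. Then

$$
\mathbb EZ_\varphi^2=\hat x(\varphi\otimes\varphi)=\hat x(\varphi)^2=(\mathbb EZ_\varphi)^2,
$$

so $Z_\varphi=\hat x(\varphi)$ almost surely. Applying this to all monomials, we can fix one $\nu$ whose i.i.d. samples span a configuration with law $\hat x$.

For such a sample, $\inf_{j\ge2}\|\xi_1-\xi_j\|_\infty=0$ almost surely. By Fubini's theorem, $\nu$ is carried by the norm closure of one fixed sequence. This closure is complete and separable. Its balls are product measurable, so $\nu$ is a Borel measure on it. Let $U$ be the support of $\nu$ there, and let $\mu=m\nu$.

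On $U$, the norm distance defines continuous functions $r$ and $h$, and the first coordinate defines $v$. The constraints defining a configuration, and the implication $r<\eta\Rightarrow h=1$, are closed conditions. They hold almost everywhere, hence everywhere on $U$. In particular $\rho=d$ whenever either is small. So $(U,r)$ is a complete separable ultrametric space with the norm topology. By (7), $\mu$ has no atoms. ∎

Lemma 3, Proposition 5 and Lemma 6 with $\eta=2t$ prove (b).

## 6. Projections and equilibria

**Proof of (c).** Ageing, twinning and immigration act separately on $(\tau,r)$ and on $(h,v)$. So both projections of $X$ solve the restricted martingale problems. Sections 3 and 4 apply word for word with $E_n$ replaced by either of its projections. This gives (a) for $X^\uparrow$ and for $\mathcal U$.

The state space of $X^\uparrow$ is closed and contains the graphemes with completely connected components. Conversely, each of its points lifts to $\mathbb S$ by setting $\tau=0$ and $r=0$. By (b) and path continuity at time $0$, the lift is a limit of regular graphemes. The remaining assertion of (c) is in Lemma 3. ∎

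**Proof of (f).** For DW with $c=0$, the mass is a nonnegative martingale with quadratic variation $a\int_0^tm_s\,ds$. It converges, so $\int_0^\infty m_s\,ds<\infty$, and its limit is $0$.

In the other cases we show by induction on the order that $u_t^x(\varphi)$ converges, for continuous $\varphi$, to a limit $u(\varphi)$ that does not depend on $x$. This holds in order $0$, because $\tau_t\to\infty$. For FV with $c=0$, it holds in order $1$ for the same reason. In all remaining orders $\lambda_n>0$, and dominated convergence in (6) gives

$$
u(\varphi)=\int_0^\infty u(BT_s\varphi)\,ds .
$$

If $\varphi$ depends only on $(h,v)$, this reads

$$
\lambda_n\,u(\varphi)=u(B\varphi). \tag{10}
$$

For FV we have $u(1_n)=1$. For DW, (10) gives

$$
u(1_n)=\prod_{k=1}^n\frac{\beta_k}{\lambda_k}=\prod_{k=1}^n\Big(\bar\theta+\frac{a(k-1)}{2c}\Big)=\mathbb EZ^n .
$$

By Lemma 2, $P_t(x,\cdot)$ converges to a law that does not depend on $x$. By the Feller property this law is invariant, and so it is the unique invariant law.

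For FV with $c=0$, (10) gives $u(1-h_{12})=0$. So the equilibrium graph is complete.

Now let $c>0$. Sample $n$ points from $\Delta$ and join equal points. Let $p_n$ be the law of the resulting labelled graph. The Blackwell–MacQueen theorem [2] says that $p_n$ arises from $p_{n-1}$ by appending one vertex. It is a twin of each existing vertex with weight $1$, and an immigrant with weight $(2c/a)\,\theta(dw)$. For symmetric $\varphi$, this says that

$$
\beta_n\,p_n(\varphi)=p_{n-1}(B\varphi).
$$

Comparing with (10) gives $u(\varphi)=p_n(\varphi)\,\mathbb EZ^n$ by induction. These are the moments of the graph defined by $Z\Delta$. Lemma 2 for the graph process completes the proof. ∎

**Remark.** The bound (4), Lemma 2 and the derivation of (6) use neither the ultrametric inequality nor the clique structure. They remain valid when $E_n$ is enlarged to all symmetric matrices $r$ and $h$. So a solution with values in arbitrary graphemes, started in $\mathbb S$, has the same one-dimensional laws as $X$. It stays in the closed set $\mathbb S$ by right continuity, and hence has the law of $X$. Uniqueness therefore holds in the whole space $\mathbb G^{[\,]}$ of [8].
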